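# Optimal Parallel Write-Efficient Delaunay Triangulation, and Why It Needs Randomness

Claude

*Autonomous unpublished manuscript*

## Abstract

We study geometric algorithms in the Asymmetric Nested-Parallel model, where a write costs $\omega$ times as much as a read. Blelloch, Gu, Shun and Sun computed planar Delaunay triangulations with $O(n\log n+\omega n)$ expected work and $O(\log^2 n\log\log n)$ depth, using priority-writes. We give an algorithm with $O(n\log n)$ operations, $O(n)$ writes and $O(\log n)$ depth, all with high probability. Each of these bounds is optimal. The algorithm uses binary fork-join, no priority-writes or other atomic instructions, and a constant number of private words per task. It also computes three-dimensional convex hulls.

We then show that randomness is essential when joins are counted as writes, an accounting under which our upper bounds still hold. Every deterministic algorithm for comparison sorting or Delaunay triangulation with $O(n\log n)$ operations and $O(\log n)$ depth makes $\Omega(n\log n)$ writes, even on a synchronous priority-write PRAM. This answers a question of Blelloch, Fineman, Gibbons, Gu and Shun.

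## 1 Introduction

In non-volatile memories, changing a word is considerably more expensive than reading it. An ideal parallel algorithm for such a memory would perform as few operations as the best sequential algorithm, write only as much as its output requires, and have logarithmic depth. In this paper we show that all three goals can be met for planar Delaunay triangulation.

We use the Asymmetric Nested-Parallel (NP) model of Ben-David et al. [3]. In this model, Blelloch, Gu, Shun and Sun [6] combined DAG tracing with prefix doubling to triangulate $n$ points with $O(n\log n)$ operations and $O(n)$ writes in expectation, in $O(\log^2n\log\log n)$ depth. We know of no published improvement with linear writes. When writes are not restricted, Reif and Sen [14] achieve $O(\log n)$ time on an $n$-processor PRAM. Simulating their algorithm with binary forks gives $O(\log^2n)$ depth, as does the incremental algorithm of [7].

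More is known for sorting. Logarithmic depth with binary forks was obtained by Blelloch et al. [5] using test-and-set, and by Ahmad et al. [1] without it. On the synchronous Asymmetric CRCW PRAM, Blelloch, Fineman, Gibbons, Gu and Shun [4] gave a randomized sort with $O(n\log n)$ reads, $O(n)$ writes and $O(\log n)$ steps. They asked whether these bounds can be met deterministically.

Our first result is summarized below. Here *whp* means with probability at least $1-n^{-c}$, for any fixed $c$.

| Problem | Work | Depth (whp) | Concurrent writes |
|---|---|---|---|
| Sorting [6] | $O(n\log n+\omega n)$ expected | $O(\log^2n)$ | priority |
| Delaunay triangulation [6] | $O(n\log n+\omega n)$ expected | $O(\log^2n\log\log n)$ | priority |
| Both, and 3D convex hull (Theorems 4.2 and 5.6) | $O(n\log n+\omega n)$ whp | $O(\log n)$ | arbitrary |

We replace the $O(\log\log n)$ rounds of prefix doubling by two rounds of splitting. Each round draws a sample that is smaller than its input by a polylogarithmic factor, so the sample can be processed wastefully. The main difficulty is to find all conflicts between the input and the sample with linear writes and logarithmic depth, although one point may have very many conflicts. We use three methods of increasing cost. The failure of one method shows that the point has enough conflicts to pay for the next.

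Our second result is a lower bound (Theorem 6.4). For $2\le\lambda\le\log n$, a deterministic algorithm with at most $\lambda n\log n$ operations and depth at most $\lambda\log n$ makes
$$\Omega\!\left(\frac{n\log n}{\lambda\log^2\lambda}\right)$$
writes. Thus, at optimal operation count and depth, a deterministic algorithm can save only a constant factor in writes, whereas a randomized one saves a factor of $\log n$. The bound holds on a PRAM, and for fork-join computations in which a join counts as a write.

## 2 Preliminaries

### 2.1 Computation Models

**Asymmetric NP model.** A computation begins with one task. A task may fork two children, which inherit its registers, and it resumes when both have finished. A write to the shared memory costs $\omega$ and every other operation costs $1$. The *work* is the total cost. As in [6], the *depth* is the unweighted length of the longest chain of dependent operations.

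We bound operations and writes separately, and **we count every fork and join as a write**. This only strengthens the upper bounds. Each task uses $O(1)$ private words of $\Theta(\log n)$ bits and can draw a random integer in unit time. When parallel tasks write to one cell, an arbitrary one of the values survives. Our algorithms read such a cell only after those tasks have joined. Memory need not be initialized.

**Geometric input.** Coordinates are accessed through *sign tests*. These come from a fixed finite family of polynomials, each in the coordinates of $O(1)$ input points. A derived point or plane is stored as the indices of the $O(1)$ input points defining it. As in [6], inputs are in general position. In the plane, no three points are collinear and no four are cocircular. In space, no four are coplanar.

### 2.2 Conventions and Standard Tools

Logarithms are to base 2. Our subroutines have a parameter $N$, assumed to exceed a sufficiently large constant. We put $L=\lceil\log N\rceil$, and $J$ is a sufficiently large constant multiple of $L$. We write $\tilde O(x)$ for $O(xL^{b})$, where $b$ is an absolute constant.

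An event is *likely* if its failure probability can be made at most $N^{-c}$, for any fixed $c$, by increasing constant factors. The intersection of $N^{O(1)}$ likely events is likely.

Prefix sums, packing and minima on $m$ items take $O(m)$ operations and $O(\log m)$ depth. We use prefix sums to assign tasks and storage. We also use them to find the size of each stage before running it, and we *abort* if a claimed size bound is violated. The costs of our subroutines are therefore worst-case bounds.

**Point location [12].** Given $r$ planes in $\mathbb R^3$, one can build a search structure with $r^{O(1)}$ operations and $O(\log r)$ depth. A query takes $O(\log r)$ time and no writes. It returns one of $r^{O(1)}$ *outcomes*, which determines the sign of the query point with respect to every plane.

This is the slab method of Dobkin and Lipton. Project the vertical planes and all pairwise intersections to lines in the $xy$-plane. Project the crossings of these lines, and the lines parallel to the $y$-axis, to the $x$-axis. Sort the resulting values. Over each value and each open interval, sort the lines, and over each resulting planar piece, sort the planes. All sorts compare all pairs in parallel. A query consists of three binary searches.

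**Symbolic perturbation [16].** A degenerate point set can be perturbed infinitesimally into general position so that each sign test is replaced by $O(1)$ sign tests. Nonzero signs are preserved.

## 3 General Techniques

### 3.1 Grouping without Atomic Instructions

We group items by throwing them into sparse arrays, as do Ahmad et al. [1]. This suits the asymmetric setting, since an empty cell is read but never written.

**Lemma 3.1.** *Suppose group $i$ has capacity $b_i\ge1$, where $B=\sum_i b_i\le N^{O(1)}$, and at most $B$ items are labeled with groups. The items can be arranged contiguously by group using either*

*(a) $\tilde O(B)$ operations and $O(\log B+\log L)$ depth, or*

*(b) $O(BL+L^2)$ operations, $O(B+L^2)$ writes and $O(L)$ depth.*

*Failure is always detected, and success is likely if no capacity is exceeded. The result does not depend on how write conflicts are resolved.*

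*Proof.* To *throw a dart*, an item records a random cell of its group's array and writes its index there. Three further steps follow, separated by joins. Items read their cells. Those that found another index overwrite that cell with a blank. Items then read their cells again. An item now finds its own index exactly in those of its cells that no other item chose. It records the first such cell as its *home*, or records that it has none.

A cell is *occupied* if it contains the index of an item whose home is that cell. This test takes constant time and is valid in uninitialized memory.

For (a), give group $i$ an array of $2Jb_i$ cells and let each item throw $J$ darts in parallel. The other items cover at most half the array, so an item is left without a home with probability at most $2^{-J}$. Pack the occupied cells.

For (b), first let each item throw one dart into a separate array of $Jb_i$ cells. Expose these darts one at a time. Each hits an earlier dart with conditional probability at most $1/J$, and the number of items without a home is at most twice the number of such hits. By a Chernoff bound, it is likely that only $O(B/J+L)$ items remain. These throw $J$ darts each as in (a), which takes $O(B+L^2)$ writes.

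Store the two arrays of each group consecutively, and cut all arrays into $3B$ blocks of $J$ cells. One task per block counts its occupied cells. After a prefix sum, it copies them to the output. ∎

### 3.2 Splitting Twice

A *splitter* is a procedure that, on a set of size $N$, uses $O(N\log N)$ operations, $O(N)$ writes and $O(\log N)$ depth. It aborts with probability at most $1/N$. Otherwise it returns nonempty subsets, called *parts*, of total size $O(N)$. Each part has size at most $\log^\kappa N$, for a constant $\kappa$.

We apply a splitter to the input, repeating until it succeeds. We then do the same to all parts in parallel, leaving alone those below a constant size.

**Lemma 3.2.** *On an input of size $n$, this process uses $O(n\log n)$ operations, $O(n)$ writes and $O(\log n)$ depth whp. The final parts have total size $O(n)$, and each has size $O((\log\log n)^\kappa)$.*

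*Proof.* The size bounds are immediate, and the first round needs $O(1)$ attempts whp.

In the second round, let part $i$ have size $N_i$ and need $X_i$ attempts. Given the parts, the $X_i$ are independent, with $\Pr[X_i>k]\le N_i^{-k}$. Put $k_i=\lceil(c+2)\log n/\log N_i\rceil$. Whp $X_i\le k_i$ for all $i$, and then the depth is $O(\max_i k_i\log N_i)=O(\log n)$.

The $O(n)$ variables $N_i\min(X_i,k_i)$ are independent and bounded by $\log^{O(1)}n$. Their sum has expectation $O(n)$. Hoeffding's inequality gives $\sum_iN_iX_i=O(n)$ whp, which bounds both the writes and the operations. ∎

## 4 Comparison Sort

Sorting is needed later, and it illustrates the framework. Both algorithms below are sample sorts, close to those of [1, 4, 5]. Ties are broken by index. We begin with a wasteful version.

**Lemma 4.1.** *One can sort $s\le N^{O(1)}$ keys with $\tilde O(s)$ operations and $O(\log s+\log L)$ depth. Success is likely and failure is detected.*

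*Proof.* If $s\le L^8$, rank the keys by comparing all pairs. Otherwise make each key a pivot with probability $s^{-1/2}$. It is likely that there are $O(\sqrt s)$ pivots and that every bucket has $O(L\sqrt s)\le s^{3/4}$ keys.

Sort the pivots by comparing all pairs, and locate the keys by binary search. Group them by Lemma 3.1(a), with capacities $O(L\sqrt s)$, and recurse. There are $O(\log L)$ levels, each costing $\tilde O(s)$. The depths of successive levels decrease geometrically. ∎

To obtain a splitter for $N$ keys, sample each key with probability $\rho=L^{-a}$. For a large enough constant $a$, Lemma 4.1 sorts the sample with $O(N)$ operations. Take every $J$-th sampled key as a pivot.

By Chernoff bounds, it is likely that there are $O(\rho N/J)$ pivots and that every run of $4J/\rho$ consecutive keys contains more than $J$ sampled keys. We can therefore give each bucket capacity $4J/\rho$, for a total of $O(N)$. Binary search and Lemma 3.1(b) complete the splitter.

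After splitting twice, each key finds its rank within its final part by a scan and is written to its output position. Lemma 3.2 gives the following.

**Theorem 4.2.** *In the Asymmetric NP model without atomic instructions, $n$ keys can be sorted with $O(n\log n)$ operations, $O(n)$ writes and $O(\log n)$ depth whp.*

## 5 Planar Delaunay Triangulation

The map $(x,y)\mapsto(x,y,x^2+y^2)$ preserves general position and sends Delaunay triangles to the lower facets of the convex hull. It therefore suffices to compute convex hulls in $\mathbb R^3$. We first recall the sampling method of Clarkson and Shor [10], then give a wasteful algorithm, and finally use that algorithm to build a splitter.

### 5.1 Samples and Conflict Lists

Let $S\subset\mathbb R^3$ be in general position. Its first four points form its *frame*, and we place the origin at their centroid. A *$\rho$-sample* $R$ consists of the frame and of each other point independently with probability $\rho$. Its polar
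$$R^\circ=\{y:\langle p,y\rangle\le1\text{ for all }p\in R\}$$
is a bounded polytope. Its $O(|R|)$ vertices correspond to the facets of the hull of $R$. Each vertex is defined by three points and has three neighbors.

Triangulate each two-dimensional face of $R^\circ$ from its lexicographically least vertex. The cones from the origin over these triangles are the *cells* of $R$, and the vertices of a triangle are the *corners* of its cell. The cells tile $\mathbb R^3$. For a vector $u$, put $u_\varepsilon=u+(\varepsilon,\varepsilon^2,\varepsilon^3)$. Let $\sigma(u)$ be the cell whose interior contains $u_\varepsilon$ for all small $\varepsilon>0$.

A point $p$ *sees* $v$ if $\langle p,v\rangle>1$. The *conflict list* of a vertex $v$ is
$$K(v)=\{p\in S:\langle p,v\rangle\ge1\}.$$
It consists of the points that see $v$ and the three that define it. For a cell $\sigma$, let $K(\sigma)$ be the union of the lists of its corners.

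A *maximizer* of $u\ne0$ in a set is a point maximizing $\langle\cdot,u\rangle$. There are at most three maximizers, and they do not depend on the choice of origin.

**Lemma 5.1.** *Let $u\ne0$ lie in the closed cell $\sigma$. Every $p\in S$ with $\langle p,u\rangle\ge\max_{q\in R}\langle q,u\rangle$ lies in $K(\sigma)$. In particular, $K(\sigma)$ contains all maximizers of $u$ in $S$.*

*Proof.* Write $u=\sum_i\alpha_iv_i$, where the $v_i$ are the corners and $\alpha_i\ge0$. The point $q\in R$ whose face contains these corners has $\langle q,u\rangle=\sum_i\alpha_i$. Hence $\sum_i\alpha_i\langle p,v_i\rangle\ge\sum_i\alpha_i>0$, and some $\langle p,v_i\rangle\ge1$. ∎

The following bounds are standard [9, 10]. We include a short proof.

**Lemma 5.2.** *For a $\rho$-sample of $S$:*

*(i) $\mathbb E\sum_\sigma|K(\sigma)|=O(|S|+1/\rho)$;*

*(ii) $\mathbb E|K(\sigma(u))|=O(1/\rho)$ for every fixed $u$;*

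*(iii) with probability at least $1-|S|^3e^{-t}$, every vertex has $|K(v)|\le3+t/\rho$.*

*Proof.* Consider a cell $\sigma$ of some sample. Its corners are defined by at most six points, of which $d$ are outside the frame. Suppose $k$ points see at least one corner.

The cell appears exactly when its defining points are sampled and those $k$ points are not. Indeed, these conditions make its corners vertices of $R^\circ$. Both the adjacency of two vertices and the lexicographic minimality of a vertex in a face depend only on their defining planes. So $\sigma$ appears with probability $P_\rho(\sigma)=\rho^d(1-\rho)^k$.

Since $1-\rho\le(1-\rho/2)^2$,
$$|K(\sigma)|\,P_\rho(\sigma)\le2^6(k+6)(1-\rho/2)^kP_{\rho/2}(\sigma)=O(1/\rho)\,P_{\rho/2}(\sigma).$$
The sum of $P_{\rho/2}(\sigma)$ over all possible cells is $O(1+\rho|S|)$, which gives (i). Its sum over the cells whose interior contains $u_\varepsilon$ is $1$, which gives (ii). Part (iii) is a union bound over triples. ∎

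### 5.2 A Wasteful Algorithm

We use the recursive sampling scheme of Reif and Sen [14]. They prune the subproblems to keep their total size linear. We can omit that step, because we can afford polylogarithmic growth.

**Lemma 5.3.** *Let $|S|\le N^{O(1)}$. With $\tilde O(|S|)$ operations and $O(L)$ depth, one can compute $S^\circ$, its vertex adjacencies, its cells, and a **locator** for $S$. Given $u$, the locator finds $\sigma(u)$ and the maximizers of $u$ in $O(L)$ time without writes. Success is likely and failure is detected.*

*Proof.* We build a tree of subsets with root $S$. A set of size at most $L$ is a leaf. For a set $X$ of size $s>L$, run $J$ independent trials of the following steps in parallel. Here $\gamma>0$ is a small absolute constant and $C$ is a large one.

1. Draw an $s^{\gamma-1}$-sample $R$ of $X$, using the frame of $X$. Reject if $|R|>Cs^\gamma$. Compute its cells by brute force.
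2. Build a point-location structure for the planes $\langle\cdot,v\rangle=1$, where $v$ ranges over the vertices of $R^\circ$. Store with each outcome the cells whose lists contain the points with that outcome.
3. Build a second structure for the planes bounding the cells. Store with each outcome a closed cell containing it.
4. Locate all points of $X$ in the first structure. Reject if $\sum_\sigma|K(\sigma)|>Cs$. Otherwise form the lists by sorting the point-cell pairs with Lemma 4.1. Reject if a list is longer than $s^{1-\gamma/2}$.

The constructions in steps 1–3 take $|R|^{O(1)}$ operations, which is $O(s)$ for small $\gamma$. By Lemma 5.2 and Markov's inequality, a trial is accepted with probability at least $1/2$. It is therefore likely that some trial is accepted. The lists of the first accepted trial become the children of $X$.

A node takes $\tilde O(s)$ operations and $O(\log s)$ depth. Along any path, $\log s$ decreases geometrically. The total depth is thus $O(L)$ and the height is $O(\log L)$. The total size of all nodes is at most $C^{O(\log L)}|S|=\tilde O(|S|)$.

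A query $u$ descends through the structures of step 3 and scans a leaf. This takes $O(L)$ time. By Lemma 5.1, the leaf contains all maximizers of $u$.

To find the hull facets, query both normals of every triple in every leaf. A triple is a facet exactly when it is the answer to one of its two queries. A constant number of sorts removes duplicates, matches adjacent facets, and orders the vertices of each face of $S^\circ$ around its least vertex.

Finally, to find $\sigma(u)$, obtain the unique maximizer of $u_\varepsilon$, treating $\varepsilon$ symbolically. Then do a binary search among the triangles of that point's face. ∎

Locators also give a simple way to compute conflict lists wastefully.

**Lemma 5.4.** *Suppose we are given a set $X$ in general position and $h$ closed halfspaces, each containing at most $k$ points of $X$, where $1\le h,k\le N^{O(1)}$ and $|X|\le N^{O(1)}$. With $\tilde O(|X|+hk)$ operations and $O(L)$ depth, one can produce for each halfspace a sorted list of points of $X$ in it. It is likely that all lists are complete.*

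*Proof.* Do the following $J$ times in parallel. Color $X$ randomly with $2k$ colors, sort by color, and build a locator for each color class. (Classes of fewer than four points are simply scanned.) For each halfspace $\{x:\langle x,u\rangle\ge t\}$ and each class, report the maximizers of $u$ that lie in the halfspace.

A given point of a halfspace is the only one of its color there with probability at least $1/2$. It is thus missed by all repetitions with probability at most $2^{-J}$. Sort the reports and remove duplicates. ∎

### 5.3 A Linear-Write Splitter

**Lemma 5.5.** *There is a splitter that, on a set $S$ of $N$ points in general position, returns a locator for a subset $R\subseteq S$ and, as its parts, the lists $K(\sigma)$ of all cells of $R$.*

*Proof.* Put $\rho=L^{-a}$. The wasteful computations below will cost $\tilde O(\rho N)$ in total, with an exponent of $L$ that does not depend on $a$. We fix the constant $a$ so that this cost is $O(N)$.

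**Step 1: Choosing the sample.** We use the polling technique of [14]. Draw $J$ independent $\rho$-samples. Independently, draw a set $Q$ containing each point with probability $\rho'=\rho L$. One task makes $L$ coin flips and stores them in $O(1)$ words, so drawing these sets takes $O(NL)$ operations and $O(N)$ writes. It is likely that the samples have size $O(\rho N)$ and that $|Q|=O(\rho'N)$. Apply Lemma 5.3 to each sample.

For each vertex $v$ of each polar, let $k_v=|K(v)|$ and $c_v=|K(v)\cap Q|$. By Lemma 5.2(iii) and Chernoff bounds, it is likely that all these vertices satisfy
$$k_v=O(L/\rho),\qquad \rho'k_v/2-J\le c_v\le2\rho'k_v+J.$$
Thus $c_v=O(L^2)$, and Lemma 5.4 computes all the $c_v$ with $\tilde O(\rho N)$ operations. Define $b_v=\lceil2(c_v+J)/\rho'\rceil$. Then
$$k_v\le b_v=O(k_v+1/\rho).$$

Let $R$ be the sample minimizing
$$\beta=\sum_\sigma\ \sum_{v\text{ a corner of }\sigma}b_v.$$
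By Lemma 5.2(i), each sample has $\sum_\sigma|K(\sigma)|=O(N)$ with probability at least $1/2$. Hence it is likely that $\beta=O(N)$.

For $p\in S\setminus R$, let $d_p$ be the number of vertices of $R^\circ$ that $p$ sees. We have
$$\sum_pd_p\le\sum_vk_v\le\beta=O(N).\tag{1}$$

**Step 2: Sampling the vertices.** We next build a version of Chan's structure for halfspace range reporting [8]. Let $V$ consist of four copies of the origin, which serve as its frame, followed by the vertices of $R^\circ$. Perturb $V$ symbolically into general position.

For $p\in S\setminus R$, no value $\langle p,v\rangle$ equals $1$. The perturbation therefore does not change which vertices $p$ sees. In particular, $p$ sees no point of the frame of $V$.

Build a locator for $V$. For each *level* $1\le i\le L+3$ and each $1\le j\le J$, draw an independent $2^{-i}$-sample $Z_{ij}$ of $V$. Build its locator and the sorted conflict lists of its cells. These lists are subsets of $V$.

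It is likely that $Z_{ij}^\circ$ has $h=O(2^{-i}|V|+L)$ vertices, each with a list of length at most $k=\min(|V|,O(2^iL))$. Since $hk=O(|V|L)$, Lemmas 5.3 and 5.4 build all these structures with $\tilde O(\rho N)$ operations and $O(L)$ depth.

Now regard $p$ as a query vector. If $p$ sees no point of $Z_{ij}$, we say that $Z_{ij}$ *offers* $p$ the list of its cell $\sigma(p)$. One locator query decides whether there is an offer and finds the list. By Lemma 5.1, an offered list contains every vertex that $p$ sees.

Suppose $2^i\ge4d_p$. Then $Z_{ij}$ makes an offer with probability at least $3/4$. By Lemma 5.2(ii), the list of $\sigma(p)$ has length at most $C2^i$ with probability at least $3/4$, for an absolute constant $C$. Both events occur with probability at least $1/2$, independently for each $j$. The following is therefore likely.

> (∗) For every $p\in S\setminus R$ and every level $i$ with $2^i\ge4d_p$, some $Z_{ij}$ offers $p$ a list of length at most $C2^i$.

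**Step 3: Finding the conflicts.** Each nonzero $p\in S\setminus R$ finds a maximizer $v_p$ in $V$. If $p=0$, or if $p$ does not see $v_p$, then $d_p=0$. Otherwise $p$ tries three methods in turn.

*(a) Walk on $R^\circ$.* Order the unperturbed vertices by $\langle p_\varepsilon,\cdot\rangle$. Every vertex except the highest has a higher neighbor, and we take its highest neighbor as its parent. The vertices seen by $p$ form a subtree containing the root. In particular, they are connected.

Climb from $v_p$ to the root and traverse this subtree, as in the reverse search of Avis and Fukuda [2]. Since all degrees are three, this takes $O(d_p)$ time, $O(1)$ registers and no writes. Stop the walk after $O(L)$ steps, with the constant chosen so that it finishes whenever $d_p\le L$. A walk that finishes has counted the conflicts, and a second walk writes them.

*(b) Probe one level.* If the walk does not finish, then $d_p>L$. Put $i_0=\lceil\log(4L^2)\rceil$ and query all $J$ samples of level $i_0$ in parallel. This takes $O(L^2)=O(Ld_p)$ operations and $O(L)=O(d_p)$ writes. If a list of length at most $C2^{i_0}=O(L^2)$ is offered, accept it.

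*(c) Probe all levels.* If there is no such offer, then $d_p>L^2$ by (∗). Query all samples of all levels in parallel and accept the shortest offered list, aborting if there is none. This takes $O(L^3)=O(Ld_p)$ operations and $O(L^2)=O(d_p)$ writes. Since $d_p\le2N$, the level $\lceil\log(4d_p)\rceil$ exists. By (∗), the accepted list has length $O(d_p)$.

In both (b) and (c), the accepted list has length $O(Ld_p)$. Cut it into blocks of $L$ entries. One task per block counts the vertices seen by $p$ and, after a prefix sum, writes them.

Lemma 5.4 might have produced an incomplete list, so we verify the result. Using binary searches in parallel, check that the list contains $v_p$ and every seen neighbor of every reported vertex. Abort if a check fails. Since the seen vertices are connected, passing these checks proves that all of them were reported.

Altogether, $p$ uses $O(L(1+d_p))$ operations, $O(1+d_p)$ writes and $O(L)$ depth. By (1), the totals are $O(NL)$ operations and $O(N)$ writes. We run each stage for all points together, so its size can be checked before it starts.

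**Step 4: Forming the parts.** Add the three defining points of each vertex to the conflicts. Group the conflicts by vertex using Lemma 3.1(b), with capacities $b_v$. For each cell, concatenate the lists of its three corners, dropping a point if it belongs to the list of an earlier corner. This membership is decided by a sign test.

The resulting lists have total size at most $\beta=O(N)$, and each has size $O(L^{a+1})$. We have used only polynomially many likely events, so the probability of aborting can be made at most $1/N$. ∎

We can now prove the main theorem.

**Theorem 5.6.** *The Delaunay triangulation of $n$ points in general position in the plane, and the convex hull of $n$ points in general position in $\mathbb R^3$, can be computed in the Asymmetric NP model with*
$$O(n\log n+\omega n)\text{ work},\qquad O(n)\text{ writes},\qquad O(\log n)\text{ depth},$$
*all whp. The output is always correct and includes the adjacencies between triangles. The algorithm uses no atomic instructions and $O(1)$ private words per task.*

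*Proof.* Split twice, using Lemmas 5.5 and 3.2. A direction $u$ determines a first-round part through its cell $\sigma(u)$, and then a final part $X(u)$ in the same way. The locators find $X(u)$ in $O(\log n)$ time. By Lemma 5.1, applied twice, $X(u)$ contains all maximizers of $u$ in the input.

For each final part $X$, one task lists the facets of the hull of $X$ by testing every triple against every point. Since $|X|=O((\log\log n)^\kappa)$, this takes $O(|X|^4)=O(\log n)$ time. It makes $O(|X|)$ writes. There are thus $O(n)$ candidate facets.

Give each candidate its own task. A candidate from part $X$ with outward normal $u$ is kept exactly when the search for $X(u)$ ends at that part. If it is kept, its vertices maximize $u$ in $X$ and hence in the whole input, so it is a hull facet. Conversely, a hull facet with outward normal $u$ is a candidate in $X(u)$ and is kept there only.

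Pack the kept facets, retaining only the lower ones for Delaunay triangulation. Sort their edges with Theorem 4.2 to obtain the adjacencies. ∎

All three bounds are optimal in the worst case. The output can have size $\Omega(n)$. The standard reduction from sorting gives $\Omega(n\log n)$ operations. A binary-forking computation of depth $D$ has only $2^{O(D)}$ operations, so the depth is $\Omega(\log n)$. The algorithm addresses $O(n\log n)$ cells, although it writes only $O(n)$ of them.

## 6 A Lower Bound for Deterministic Algorithms

We prove the lower bound on a powerful *lock-step machine*. Any input-independent collection of named tasks may be present at the start. Private memory and word size are unbounded. In each step, every live task does arbitrary private computation and then one operation. It may compare two keys, read a shared cell, update a shared cell, fork, idle or halt. A fork produces two copies of the task, distinguished by a bit appended to their names.

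An update may be any write or atomic read-modify-write, and it counts as one write. Reads see the memory as it was at the start of the step. Simultaneous updates are resolved by any fixed rule depending on the old contents, the updates and the task names. The output is left in shared memory.

This machine includes the priority-write CRCW PRAM. It also includes fork-join computations, with a join implemented by test-and-set. Forks are not charged as writes.

Our adversary makes a task write whenever it can. Once no further write can be provoked, the absence of a write carries no information. Adversaries that force writes go back to Vishkin and Wigderson [15]. The issue here is to force each write while revealing little about the order of the keys.

### 6.1 Forcing Writes

The adversary maintains an ordered partition $\Pi$ of the $n$ keys into *classes*. An *extension* of $\Pi$ is a total order that respects the order of the classes. Let
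$$H(\Pi)=\sum_{A\in\Pi}\log(|A|!)$$
be the logarithm of the number of extensions. Given a label $a(x)$ for each key, drawn from a totally ordered set, we *refine* $\Pi$ by splitting each class according to the labels. The resulting decrease in $H$ is the *loss*.

**Lemma 6.1.** *For every probability distribution $\pi$ on the labels, the loss is at most $\sum_x\log(1/\pi(a(x)))$.*

*Proof.* The loss in a class $A$ is the logarithm of a multinomial coefficient. That coefficient times $\prod_{x\in A}\pi(a(x))$ is a probability, and so is at most $1$. ∎

Fix an integer $\tau\ge2$. A *term* is a conjunction of at most $\tau$ comparisons $x<y$ between distinct keys. It is *decided* if it is true on all extensions or false on all extensions.

**Lemma 6.2.** *Given $\Pi$ and a list of $M$ terms, there is a refinement that decides them all and has loss*
$$O\!\left(w\tau\log\tau+\frac n{\tau^2}\bigl(\tau+\log(1+M/n)\bigr)\right),$$
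*where $w$ is the number of listed terms that are true in the refinement.*

*Proof.* Call a comparison *open* if its keys are in the same class. The *support* of a term is the set of keys in its open comparisons. It has size at most $2\tau$.

We proceed in iterations $j=0,1,\ldots$. Choose a maximal family of undecided terms with disjoint supports. Suppose it has $k_j$ terms, whose supports contain $s_j\le2\tau k_j$ keys in all.

For each chosen term, fix an extension satisfying it. Independently for each term, choose a uniformly random subset of $\{1,\ldots,8\tau\}$ of the same size as its support. Assign these labels to the support in the order of that extension. Give all other keys label $0$, and refine. Every chosen term becomes true, so $\sum_jk_j\le w$.

By maximality, every other undecided term has an open comparison involving a key $x$ with a positive label. This comparison stays open only if its other key lies in a different chosen support and receives the same label. That has probability at most $2\tau/(8\tau)=1/4$.

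Give an undecided term with $r$ open comparisons weight $4^r$, and a decided term weight $0$. With probability at least $3/4$, a term's weight drops by a factor of at least $4$, and it never increases. The expected total weight is therefore at most half its previous value. Fix labels that achieve this. The initial weight is at most $M4^\tau$, so the process terminates and
$$s_j\le2\tau M4^\tau2^{-j}.\tag{2}$$

Apply Lemma 6.1 with probability $1-s_j/n$ on label $0$ and $s_j/(8\tau n)$ on each other label. The loss in iteration $j$ is at most $g(s_j)$, where $g(s)=s\log(8e\tau n/s)$. The inequalities $\log z\le z$ and $\log z\le2\sqrt z$ give
$$g(s)\le s\log(8e\tau^3)+n/\tau^2,\qquad g(s)\le10\sqrt{\tau ns}.$$

Put $j_0=\lceil2\tau+6\log\tau+\log(1+M/n)\rceil$. By the first inequality, the iterations before $j_0$ lose $O(w\tau\log\tau+j_0n/\tau^2)$. For $j\ge j_0$, inequality (2) gives $s_j\le2n\tau^{-5}2^{-(j-j_0)}$. By the second inequality, these iterations lose $O(n/\tau^2)$ in total. ∎

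### 6.2 Fixing a Window of the Execution

Forcing writes determines the shared memory, but it leaves the private states of the tasks undetermined. We determine those only once every $\tau$ steps. This costs about $\log\tau$ bits per key, although each key may take part in about $\tau$ comparisons during that time.

**Lemma 6.3.** *Suppose the execution up to some time is the same on all extensions of $\Pi$. There is a refinement on whose extensions the next $\tau$ steps are also the same. If these steps contain $T'$ operations and $W'$ writes, the loss is*
$$O\bigl(W'\tau\log\tau+n+n\log(1+12\tau^2T'/n)\bigr).$$

*Proof.* Let $P$ be the number of tasks alive at the start of the window. Then $P\le T'$.

**Fixing the updates.** Suppose all updates before step $t$ of the window are the same on all current extensions. So are the memory contents and the values returned by those updates.

A *branch* is a task alive at the start of the window, together with a choice of outcome at each of its subsequent comparisons and a choice of child at each fork. Consider the branches that reach step $t$ on at least one extension. There are at most $P2^\tau$ of them. Since the memory history is fixed, a branch determines the task's name, state and next operation. A branch occurs on an extension exactly when its comparisons hold there, and this condition is a term.

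Apply Lemma 6.2 to the terms of those branches whose operation at step $t$ is an update. The updates at step $t$ are then the same on all extensions. Two branches that both occur belong to different tasks, so each true term accounts for a different write.

Do this for $t=1,\ldots,\tau$. Since $\log(1+P2^\tau/n)\le\tau+\log(1+P/n)$, the total loss is
$$O\bigl(W'\tau\log\tau+n+n\log(1+P/n)\bigr).$$

**Fixing the comparisons.** Give each key $x$ an independent uniformly random infinite bit string $U_x$. Ordering each class by these strings gives an extension. For each comparison $f$ executed in the window on this extension, let $d_f$ be the length of the longest common prefix of the two keys' strings.

Fix a branch ending in a comparison $f$. It involves at most $2\tau$ keys. Let $d^*$ be the longest common prefix length among all pairs of their strings, so that $d_f\le d^*$. Whether the branch occurs depends only on the relative order of these strings, whereas $d^*$ depends only on their unordered set. The two are independent. Moreover,
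$$\mathbb E\,2^{d^*/2}\le\binom{2\tau}2\sum_{d\ge0}2^{-d-1}2^{d/2}\le4\tau^2.$$
Summing over branches gives $\mathbb E\sum_f2^{d_f/2}\le4\tau^2\,\mathbb ET'$. We can therefore fix distinct strings for which
$$\sum_f2^{d_f/2}\le4\tau^2T'.$$

Let $\ell_x$ be the maximum of $d_f+1$ over the executed comparisons involving $x$, or $0$ if there are none. Label $x$ by the first $\ell_x$ bits of $U_x$, order the labels lexicographically, and refine. Every executed comparison is now decided, with the answer it had on the chosen extension. By induction on time, all extensions of the refinement have this same execution.

Each comparison involves two keys, so $\sum_x2^{\ell_x/2}\le n+12\tau^2T'$. By concavity of the logarithm,
$$\sum_x\ell_x\le2n\log(1+12\tau^2T'/n).$$
Assigning probability $2^{-2\ell-1}$ to each string of length $\ell\ge0$ defines a probability distribution. By Lemma 6.1, this last refinement loses at most $n+2\sum_x\ell_x$, as required. ∎

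**Theorem 6.4.** *Let $2\le\lambda\le\log n$. Suppose a deterministic algorithm on the lock-step machine sorts $n$ keys by comparisons, or computes planar Delaunay triangulations by sign tests. If it always uses at most $\lambda n\log n$ operations and $\lambda\log n$ steps, then on some input it makes*
$$\Omega\!\left(\frac{n\log n}{\lambda\log^2\lambda}\right)$$
*writes.*

*Proof.* Consider sorting first. Put $D=\lambda\log n$ and $\tau=\lceil C\lambda\log\lambda\rceil$, where $C$ is a large constant. For large $n$ we have $\tau\le D$. Start with a single class and apply Lemma 6.3 to $\nu=\lceil D/\tau\rceil\le2D/\tau$ consecutive windows.

All extensions of the final partition give the same output, so there is only one extension. The total loss is thus $\log n!$. On this input, let $W$ be the number of writes and $T_i$ the number of operations in window $i$. We have $\sum_iT_i\le nD\le n\nu\tau$. By concavity,
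$$\begin{aligned}\log n!&=O\Bigl(W\tau\log\tau+\nu n+n\sum_i\log(1+12\tau^2T_i/n)\Bigr)\\&=O\Bigl(W\tau\log\tau+\frac{\lambda\log\tau}{\tau}\,n\log n\Bigr).\end{aligned}$$
Now $\lambda\log\tau/\tau=O((\log C)/C)$. For large $C$, the second term accounts for at most half of $\log n!$. Hence $W=\Omega(n\log n/(\tau\log\tau))$, which is the stated bound.

For Delaunay triangulation, use points $(t,t^2)$ with distinct positive integers $t$. No three are collinear. No four are cocircular, because the parameters of four cocircular points on this parabola sum to zero.

We apply a standard Ramsey argument (compare [13]). The algorithm has finitely many sign tests, each of bounded arity. So there is an infinite set of positive integers on which every test depends only on the relative order of its arguments. Take the inputs to be the permutations of $n$ such integers. Each sign test can then be replaced by $O(1)$ comparisons, and we slow all other steps by the same constant factor.

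A triangulation determines its boundary cycle, and each cycle is consistent with at most $2n$ orders of the parameters. The total loss is therefore at least $\log n!-\log(2n)$, and the same calculation applies. ∎

For constant $\lambda$, the theorem gives $\Omega(n\log n)$ writes. This is tight for sorting, by Cole's mergesort [11]. It answers the question of [4] about deterministic sorting negatively, for every fixed $\omega$. More generally, a deterministic algorithm with $O(n\log n)$ operations and $O(n)$ writes needs $\Omega(\log^2n/(\log\log n)^2)$ steps on this machine.

## 7 Conclusions

Planar Delaunay triangulations and three-dimensional convex hulls can be computed with optimal operation count, writes and depth simultaneously, with high probability and without atomic instructions. At the same operation count and depth, a deterministic algorithm needs a logarithmic factor more writes.

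The lower bound counts joins as writes. We have not proved it for variants of the model in which joins are free or children return values without writing. It also remains open whether the address range of our algorithm can be reduced to $O(n)$ without atomic instructions.
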